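# A short proof of unique minimization modulo alternating simulation equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gleizer, Madnani and Mazo stated that every finite transition system has a unique smallest alternating-simulation-equivalent system, and gave a quadratic algorithm to compute it. We give a short, self-contained proof. One invariant of states describes the output of the algorithm in closed form. One simulation then proves correctness, and one counting inequality proves both minimality and uniqueness. We also show that the quotient step of the original algorithm is unsound as printed, and that renaming the actions of the input repairs it.

## 1. Previous work and what is new

Alternating simulation is due to Alur, Henzinger, Kupferman and Vardi [1]. Chatterjee, Chaubal and Kamath [3] showed how to compute it in quadratic time.

For ordinary simulation, Bustan and Grumberg [2] proved that every finite Kripke structure has a unique smallest equivalent structure. Fritz and Wilke [6] introduced minimax quotients for alternating Büchi automata, and observed that naive quotients are unsound there. Costa Martins and Willemse [5] recently treated weak and coupled simulation, where minimal systems need not be unique and minimization is NP-complete.

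The theorem for alternating simulation is the main result of Gleizer, Madnani and Mazo [7], and theirs is the only proof I know. It uses eight lemmas, four propositions and an auxiliary theorem, and has three parts:

1. Each of four reductions is separately shown to preserve equivalence.
2. Four necessary conditions for minimality are derived and shown to hold after all the reductions.
3. Two equivalent systems satisfying these conditions are shown to be isomorphic. This is done by matching actions, successors and initial states, and inducting on the distance from the initial states.

**What is new** is the proof in Section 3 and the correction in Section 5. The proof replaces part 1 by a single simulation and does not need parts 2 and 3. Equivalent inputs yield the same explicitly described system, and uniqueness is the equality case of a count of transitions. No result of the cited papers is assumed.

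Several ingredients are standard. Comparing sets by their upward closures is the Smyth order [9]. Representing a monotone family of sets by its minimal members is used for bisimulation minimization in [8]. The two-line argument in our Lemma is the usual one for undominated options in combinatorial games [4], and versions of it occur in [2, 5, 6, 7]. Here it is needed only once.

## 2. Definitions and statement

We use the definitions of [7]. A *system* $S=(X,X_0,U,Y,\delta,H)$ has a finite set of states $X$, initial states $X_0\subseteq X$, a finite set of actions $U$, transitions $\delta\subseteq X\times U\times X$, and an output map $H:X\to Y$. Put

$$\operatorname{Post}(x,u)=\{x':(x,u,x')\in\delta\},\qquad U(x)=\{u:\operatorname{Post}(x,u)\neq\emptyset\}.$$

The sets $U(x)$ and $X_0$ may be empty. The *size* of $S$ is $|S|=(|X|,|X_0|,|\delta|)$, and sizes are compared componentwise.

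For a relation $R$ and sets $A,B$, write $A\,R^\sharp\,B$ if for every $b\in B$ there is an $a\in A$ with $a\,R\,b$. A relation $R$ between the states of two systems is an *alternating simulation*, or *simulation* for short, if $x\,R\,y$ implies

$$H(x)=H(y)\quad\text{and}\quad \forall u\in U(x)\ \exists v\in U(y):\ \operatorname{Post}(x,u)\ R^\sharp\ \operatorname{Post}(y,v).$$

Write $S\preceq T$ if some simulation $R$ satisfies $X_0^S\,R^\sharp\,X_0^T$. Write $S\simeq T$ if $S\preceq T$ and $T\preceq S$.

Identity relations are simulations, and so are unions and composites of simulations. Hence $\simeq$ is an equivalence relation, and the greatest simulation $\le$ from a system to itself is a preorder. Let $[x]=\{y:x\le y\le x\}$ and $[A]=\{[x]:x\in A\}$. The classes $[x]$ inherit outputs and a partial order, also written $\le$.

An *isomorphism* $S\cong T$ is a bijection $f$ of states that preserves outputs and maps $X_0^S$ onto $X_0^T$, together with bijections $g_x:U(x)\to U(f(x))$ such that

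$$\operatorname{Post}(f(x),g_x(u))=f(\operatorname{Post}(x,u)).$$

So actions may be renamed separately at each state. This is the "bijective alternating bisimulation isomorphism" (BABI) of [7].

**Algorithm** [7, §3.1]. Compute $\le$ on $S$, and then do the following.

1. **Merge equivalent states.** The states are the classes $[x]$, and the initial set is $[X_0]$. Each transition $(x,u,x')$ gives a transition from $[x]$ to $[x']$ with action $(x,u)$.
2. **Prune actions.** At a state $c$, say that $b$ *dominates* $a$ if $\operatorname{Post}(c,a)\le^\sharp\operatorname{Post}(c,b)$. Delete the strictly dominated actions. Keep one action from each remaining group of mutually dominating actions.
3. **Prune successors.** Replace the initial set, and each set $\operatorname{Post}(c,a)$, by its set of minimal elements.
4. **Delete unreachable states.**

Call the output $M(S)$, whatever choices are made in Step 2. The one change from [7] is the action name $(x,u)$ in Step 1, where [7] keeps the name $u$. Section 5 shows that a change is necessary.

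**Theorem.** *Let $S$ be a system, and let $T$ be any system with $T\simeq S$. Then:*

* **(a)** $M(S)\cong M(T)$.
* **(b)** $M(S)\simeq S$.
* **(c)** $|M(S)|\le|T|$, *and equality implies* $T\cong M(S)$.
* **(d)** *$M(S)$ can be computed in time $O(n+m^2)$, where $n=|X|$ and $m=|\delta|+|X_0|$.*

*Thus $M(S)$ is the smallest system equivalent to $S$, and it is unique up to isomorphism.*

## 3. Proof of (a), (b) and (c)

Let $\le$ be the greatest simulation on the disjoint union of $S$ and $T$, and let $P$ be its finite poset of classes. No transition joins the two systems, so $\le$ restricts on each to that system's own greatest simulation. We may therefore regard the states produced by Step 1, from either input, as elements of $P$.

For $A\subseteq P$, let ${\uparrow}A$ be its upward closure in $P$ and $\min A$ its set of minimal elements. As in any finite poset,

$$A\le^\sharp B\iff{\uparrow}A\supseteq{\uparrow}B,\qquad \min{\uparrow}A=\min A,\qquad {\uparrow}\min A={\uparrow}A. \tag{1}$$

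In particular, $S\simeq T$ gives ${\uparrow}[X_0^S]={\uparrow}[X_0^T]$. Call this set $I$.

### The invariant

The *value* of an action $u\in U(x)$ is the nonempty set ${\uparrow}[\operatorname{Post}(x,u)]$. In a system whose states are already elements of $P$, the value is ${\uparrow}\operatorname{Post}(c,a)$.

For a state $x$ of $S$ or $T$, let

$$N(x)=\{\text{inclusion-minimal values of actions at }x\}.$$

Every value at $x$ contains a member of $N(x)$. So (1) and the definition of simulation give

$$x\le y\ \Longrightarrow\ \text{every member of }N(x)\text{ contains a member of }N(y). \tag{2}$$

**Lemma.** *If $[x]=[y]$, then $N(x)=N(y)$.*

*Proof.* Let $V\in N(x)$. Applying (2) twice gives $V\supseteq W\supseteq V'$ with $W\in N(y)$ and $V'\in N(x)$. Minimality forces $V=V'$, so $V=W\in N(y)$. The other inclusion is symmetric. ∎

We can thus write $N(c)$ for $c\in P$. Let $K$ be the reachable part of the following system on $P$:

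> The initial set is $\min I$. The actions at $c$ are the sets $V\in N(c)$, and $\operatorname{Post}(c,V)=\min V$.

### (a) Both outputs are $K$

Run the algorithm on $S$. After Step 1, the values at a class $c$ are the values at its members in $S$. By the Lemma, the minimal ones form $N(c)$.

By (1), $b$ dominates $a$ exactly when the value of $b$ is contained in that of $a$. So Step 2 keeps exactly one action of each value $V\in N(c)$, and no others. By (1) again, Step 3 turns the successor set of this action into $\min V$, without changing its value, and turns the initial set into $\min I$.

Step 4 therefore yields $K$, up to the names of actions. The same reasoning applies to $T$, so $M(S)\cong K\cong M(T)$. ∎

### (b) One simulation proves equivalence

Let $Q$ be the system obtained from $S$ after Step 1, 2 or 3. On the disjoint union of $S$ and $Q$, put $\pi(x)=[x]$ for states of $S$ and $\pi(c)=c$ for states of $Q$. We have just seen that the minimal values at any state $z$ of this union form $N(\pi(z))$. Define

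$$z\,R\,z'\iff\pi(z)\le\pi(z').$$

Suppose $z\,R\,z'$. Then the outputs agree. The value of any action at $z$ contains a member of $N(\pi(z))$. By (2), this contains a member of $N(\pi(z'))$, which is the value of an action at $z'$. By (1), $R$ is a simulation.

The images under $\pi$ of the two initial sets both have upward closure $I$. So the restrictions of $R$ witness both $S\preceq Q$ and $Q\preceq S$. Step 4 preserves equivalence through the identity relation on reachable states. Hence $M(S)\simeq S$. ∎

This argument also shows that $x$ in $S$ and $[x]$ in $Q$ simulate each other. By composition, the greatest simulation on $Q$ is the order inherited from $P$. It therefore makes no difference whether $\le$ is computed once, as above, or anew before each step, as in [7, §3.2].

### (c) One count proves minimality and uniqueness

By the proof of (a), every state $c$ of $K$ is the class of some state $x_c$ of $T$. These representatives are distinct, so $K$ has at most as many states as $T$. It has at most as many initial states, because

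$$\min I=\min[X_0^T]\subseteq[X_0^T]. \tag{3}$$

Every $V\in N(c)$ is the value of an action at $x_c$. Summing over the states $c$ of $K$ and using (1),

$$|\delta_K|=\sum_c\sum_{V\in N(c)}|\min V|\ \le\ \sum_c\sum_{u\in U(x_c)}\bigl|\min[\operatorname{Post}(x_c,u)]\bigr|\ \le\ \sum_c\sum_{u\in U(x_c)}|\operatorname{Post}(x_c,u)|\ \le\ |\delta_T|. \tag{4}$$

Thus $|K|\le|T|$.

Now suppose $|K|=|T|$. Then the representatives exhaust the states of $T$, so $x\mapsto[x]$ is an output-preserving bijection onto the states of $K$. Moreover, equality holds throughout (3) and (4).

* Equality in (3) says that this bijection matches the initial sets.
* All summands in (4) are positive. So equality in its first inequality says that sending an action to its value is a bijection $U(x)\to N([x])$, for every $x$.
* Equality in its second inequality says that $[\operatorname{Post}(x,u)]=\min V$, where $V$ is the value of $u$ at $x$.

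These are exactly the conditions for an isomorphism $T\cong K$. ∎

## 4. Proof of (d)

The bound in [7] relies on [3]. For completeness we give the argument, writing the game of [3] as Boolean equations. As usual, transitions are given as lists and outputs can be compared in constant time.

First delete the unreachable states of $S$, in time $O(n+m)$. By (a), this does not change the output up to isomorphism. Now there are at most $m$ states. There are also at most $m$ pairs $(x,u)$ with $u\in U(x)$. Let $\alpha,\beta$ range over these pairs, and consider

$$\begin{aligned}
s(x,y)&=\bigl(H(x)=H(y)\bigr)\wedge\bigwedge_{u\in U(x)}r((x,u),y), &\qquad r(\alpha,y)&=\bigvee_{v\in U(y)}d(\alpha,(y,v)),\\
d(\alpha,\beta)&=\bigwedge_{y'\in\operatorname{Post}(\beta)}e(\alpha,y'), & e(\alpha,y')&=\bigvee_{x'\in\operatorname{Post}(\alpha)}s(x',y').
\end{aligned}$$

These equations spell out the definition of simulation one quantifier at a time. In their greatest solution, $s$ is therefore $\le$, and $d$ gives the domination relation needed in Step 2.

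Each of the four families has total length $O(m^2)$, because $\sum_x|U(x)|\le m$ and $\sum_\alpha|\operatorname{Post}(\alpha)|\le m$. To find the greatest solution, start with all variables true, and make a variable false whenever its right side is false. Propagate each change to the equations in which that variable occurs, keeping a count of the true terms in each disjunction. Each occurrence is processed at most once, so this takes time $O(m^2)$.

Steps 1–3 then need only constant-time comparisons between pairs of states, actions or transitions. Step 4 is a graph search. The total time is $O(n+m^2)$. ∎

## 5. The correction to Step 1

The quotient in [7, §3.2] keeps the original action names and takes the union of the outgoing transitions of equivalent states. But a simulation may match actions with different names, so this union can merge unrelated choices.

**Counterexample.** Take states $p,q,r,s$ with outputs $0,0,1,2$. Let $p$ and $q$ be initial, give $r$ and $s$ one self-loop each, and add

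$$p\xrightarrow{a}r,\qquad p\xrightarrow{b}s,\qquad q\xrightarrow{a}s,\qquad q\xrightarrow{b}r.$$

Then $[p]=[q]$. In the printed quotient, both actions at this class have successor set $\{[r],[s]\}$. The remaining steps only delete one of these two actions.

Each of $p$ and $q$ has an action with successor set $\{r\}$. To match it in the output, a simulation would have to relate $r$ to $[s]$, and their outputs differ. So the output of the printed algorithm is not equivalent to its input.

**Nothing is lost by the repair.** Our Step 1 is the printed Step 1 applied to an isomorphic copy of the input, in which the action $u$ at $x$ is called $(x,u)$. The class of systems, the equivalence, the size measure, the notion of isomorphism and the running time are all those of [7].

The output can also be written over the original action set. At each state $c$, choose a representative $x$ in $S$, and name each $V\in N(c)$ by an action of value $V$ at $x$. Distinct values receive distinct names.

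Finally, the Theorem covers the unmodified algorithm whenever its quotient $S_1$ behaves as claimed in [7], that is, whenever each state $x$ and its class in $S_1$ simulate each other. In that case $S_1\simeq S$, and the greatest simulation on $S_1$ is the partial order on classes. Our Step 1 then only renames the states and actions of $S_1$. So the unmodified algorithm returns a copy of $M(S_1)$, which is isomorphic to $M(S)$ by (a).

## References

1. R. Alur, T. A. Henzinger, O. Kupferman and M. Y. Vardi. Alternating refinement relations. *CONCUR 1998*, LNCS 1466, 163–178.
2. D. Bustan and O. Grumberg. Simulation-based minimization. *ACM Transactions on Computational Logic* 4(2), 2003. Preliminary version in *CADE 2000*, LNCS 1831, 255–270.
3. K. Chatterjee, S. Chaubal and P. Kamath. Faster algorithms for alternating refinement relations. *CSL 2012*. arXiv:1201.4449.
4. J. H. Conway. *On Numbers and Games*. Academic Press, 1976.
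5. E. Costa Martins and T. A. C. Willemse. Minimal and canonical quotients for simulation equivalences. *CONCUR 2026*, LIPIcs 391, article 26. arXiv:2606.21450.
6. C. Fritz and T. Wilke. State space reductions for alternating Büchi automata: quotienting by simulation equivalences. *FSTTCS 2002*, LNCS 2556.
7. G. de A. Gleizer, K. Madnani and M. Mazo Jr. A simpler alternative: minimizing transition systems modulo alternating simulation equivalence. arXiv:2203.01672, 2022. All comments above refer to this version.
8. J. Jacobs and T. Wißmann. Fast coalgebraic bisimilarity minimization. *POPL 2023*. arXiv:2204.12368.
9. M. B. Smyth. Power domains. *Journal of Computer and System Sciences* 16(1), 1978, 23–36.
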